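\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\CP{\mathbb{CP}^2}
\def\RP{\mathbb{RP}^2}
\def\dbar{\bar\partial}
\def\eps{\varepsilon}
\def\cX{\mathcal X}
\def\cS{\mathcal S}

\title{Real nodal plane curves without real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify real nodal plane curves with empty real part, in all degrees and genera, up to equivariant symplectic isotopy. The only invariants are the degrees and genera of the components and the action of the complex conjugation on the set of components. The classification applies to algebraic and symplectic curves alike, and each class has an algebraic representative.
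\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma\colon\CP\to\CP$ be the complex conjugation. A curve $C\subset\CP$ is \emph{real} if $\sigma(C)=C$. Following A.~Degtyarev and I.~Itenberg~\cite{DI}, we call a real curve \emph{empty} if it is disjoint from~$\RP$. Smooth empty algebraic curves of a given degree form one family, since positive forms constitute a convex cone. For singular curves convexity is lost, and the known classifications stop at degree six, where $K3$-surfaces are available: see J.~Josi~\cite{Josi} for irreducible nodal sextics and \cite{DI} for all empty sextics. In higher degrees, the braid monodromy of empty curves was studied by A.~Libgober~\cite{Libgober}.

Over $\C$, the singular curves that are understood in all degrees are the nodal ones. By J.~Harris's solution~\cite{Harris} of the Severi problem, such a curve is determined up to deformation by the degrees and genera of its components. The symplectic counterpart of this statement was proved for smooth curves of degree at most~$17$ by B.~Siebert and G.~Tian~\cite{ST}, for all smooth curves by Gu (see \cite[\S1.1]{LLS}), and for all nodal curves by J.~Li, Y.~Li, and H.-Y.~Sun~\cite{LLS}.

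These results do not settle the real problem. A connected complex family may contain many real ones, and there are real symplectic curves not equivariantly isotopic to algebraic ones (S.~Orevkov~\cite{Orevkov}). Besides, the degenerations in~\cite{Harris} are found by intersecting projective varieties, and such an intersection need not have real points. The model curves in \cite{Harris,LLS} are unions of lines, and every line meets~$\RP$. In this paper we solve the isotopy problem for empty nodal curves.

\subsection{Principal results}
By an \emph{empty nodal curve} we mean a $\sigma$-invariant closed surface in $\CP\smallsetminus\RP$, symplectically immersed with respect to the Fubini--Study form, whose only singularities are positive transverse double points. Empty nodal algebraic or pseudoholomorphic curves are examples. An \emph{isotopy} is a smooth family of empty nodal curves.

The \emph{components} of a curve are those of its normalization. The \emph{type} of a curve consists of two unordered lists of pairs (degree, genus): one for the $\sigma$-invariant, or \emph{real}, components and one for the pairs of conjugate components. The next two statements are proved in \S\ref{s.proof}.

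\begin{theorem}\label{th.main}
Two empty nodal curves are isotopic if and only if they have the same type. Each isotopy class contains an algebraic curve. A type is realized if and only if each of its entries has the form $(2k,g)$ with
\[
k\ge1,\qquad 0\le g\le(k-1)(2k-1),
\]
and $g\equiv k-1\bmod2$ for each real component.
\end{theorem}

\begin{addendum}\label{add.ambient}
Two empty nodal curves of the same type are related by a smooth $\sigma$-equivariant ambient isotopy of~$\CP$ which is identical near~$\RP$.
\end{addendum}

In particular, a smooth empty symplectic curve is isotopic to a Fermat curve $z_0^{2k}+z_1^{2k}+z_2^{2k}=0$.

\begin{remark}
In degrees $2$, $4$, $6$, $8$ there are $1$, $4$, $10$, $31$ classes, respectively. The ten classes of sextics are the ten deformation families of smooth or nodal empty sextics in~\cite{DI}. Our isotopies run through symplectic curves even if both ends are algebraic. We do not prove that, in degree $8$ or higher, they can be chosen to run through algebraic curves; this question remains open.
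\end{remark}

\subsection{Contents of the paper}
In \S\ref{S.multi} we replace empty curves with multisections of a line bundle over the conic without real points. We also state Theorem~\ref{th.degeneration}, a real substitute for the degeneration to lines, from which Theorem~\ref{th.main} is derived.

In \S\ref{S.analysis} we develop a continuation method which keeps a multisection away from non-reduced curves. It is used twice: to make a multisection holomorphic and to make its branch points collide. Equations for the coefficients of a multisection are due to~\cite{ST}. The idea of forcing a new node by a collision of branch points is V.~Shevchishin's~\cite{Sh} and goes back to~\cite{Harris}. Over~$\C$ such a collision exists for reasons of dimension; here it follows from an \emph{a priori} bound, Lemma~\ref{lem.bound}.

In \S\ref{S.classification} we prove the principal results.

\section{Multisections}\label{S.multi}

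\subsection{The complement of the real plane}\label{s.model}
Let $Q=\{z\cdot z=0\}$ be the standard empty conic and $\pi\colon L\to Q$ the bundle $\mathcal O_{\CP}(2)|_Q$, of degree~$4$. The involution $\sigma$ acts freely on~$Q$ and antilinearly on~$L$.

A non-real point of $\CP$ has the form $[e+\mu\bar e]$ with $[e]\in Q$ and $|\mu|<1$. Assign to it the quadratic function on $\C e$ that takes the value $\mu\,e\cdot\bar e$ at~$e$. This identifies $\CP\smallsetminus\RP$ equivariantly with the unit disc bundle of~$L$, cf.~\cite{Biran}; the fibers are the halves of real lines. We use the fiber coordinate $w=\mu(1+|\mu|^2)^{-1/2}$ instead of~$\mu$. Computing $d\operatorname{Im}(\bar z\cdot dz)$ for the unit vector $z$ proportional to $e+\mu\bar e$, we find that the Fubini--Study form is, up to a constant factor,
\[
\omega=\pi^*\omega_Q+d\operatorname{Im}(\bar w\,\nabla w),
\]
where $\omega_Q$ is a round area form and $\nabla$ is a unitary connection. Hence, the contraction $r_\lambda\colon w\mapsto\lambda w$ satisfies
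\begin{equation}\label{eq.scale}
r_\lambda^*\omega=\lambda^2\omega+(1-\lambda^2)\pi^*\omega_Q.
\end{equation}

Consider an invariant closed oriented surface immersed in~$L$ with positive transverse double points. It is \emph{braided} (cf.~\cite{AK}) if $\pi^*\omega_Q\ge0$ on it, with equality only where the oriented tangent plane is the fiber. By~\eqref{eq.scale}, an isotopy of braided surfaces is taken by $r_\lambda$, $\lambda\ll1$, to an isotopy of empty nodal curves. An empty nodal curve which is braided remains symplectic under all $r_\lambda$, $0<\lambda\le1$.

\subsection{Multisections and their singularities}\label{s.multi}
Consider a polynomial
\[
P=Y^k+a_1Y^{k-1}+\dots+a_k=\prod_i(Y-y_i),
\]
where $a_j$ is a smooth real (i.e., equivariant) section of~$L^j$. Let $\Delta$ be its discriminant and $Z\subset Q$ the zero set of~$\Delta$. Let $z\in L$ be a multiple root. For $x\in Q$ near $\pi(z)$, the roots close to~$z$ form a \emph{cluster}. We denote their arithmetic mean by $m_z(x)$ and put
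\[
p_z(x,Y)=\prod\bigl(Y-(y_i-m_z)\bigr),
\]
the product running over the cluster. We call $a=(a_1,\dots,a_k)$ a \emph{multisection} if $Z$ is finite and each $p_z$ is holomorphic in~$x$ near~$\pi(z)$. We write $a^n\to a$ if $a^n$ converges to~$a$ in $C^\infty$ and, for each multiple root $z$ of~$a$, the polynomials $p_z(a^n)$ are holomorphic on a common disc about $\pi(z)$.

Locally, the curve $C_a=\{P=0\}\subset L$ is a fiberwise translate of a reduced holomorphic curve. Thus, it has a normalization, which is a branched covering of~$Q$, and a total $\delta$-invariant $\delta(a)=\sum\delta_z$. The branch divisor of the normalization is
\begin{equation}\label{eq.branch}
B=\operatorname{div}\Delta-2\sum\delta_z\,\pi(z),\qquad\deg\operatorname{div}\Delta=4k(k-1).
\end{equation}
If $C_a$ is nodal, it is a braided surface.

Over $Q\smallsetminus Z$, a first order variation of~$P$ is the same as a tuple $u=(u_i)$ of variations of the roots:
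\begin{equation}\label{eq.variation}
\dot P=-\sum_iu_i\prod_{j\ne i}(Y-y_j).
\end{equation}
The same applies to~$p_z$. Let $H_z$ be the affine Banach space of monic polynomials in~$Y$ of degree $\deg p_z$, with zero sum of roots, whose coefficients are bounded holomorphic functions on a small disc about~$\pi(z)$. Near~$p_z$, this family is induced from the miniversal deformation of the singularity by a holomorphic submersion, see \cite[\S1.2]{Sh}. Let $H_z^\nu\subset H_z$ be the germ at $p_z$ of the set of curves with total $\delta$-invariant at least~$\nu$. We use the following known facts.

\begin{theorem}\label{th.local}
Let $\delta=\delta_z$. The germ $H_z^\nu$ is empty for $\nu>\delta$. For $\nu\le\delta$, it is analytic of pure codimension~$\nu$, and the nodal curves with $\nu$ nodes are dense in it. Furthermore:
\begin{enumerate}
\item $H_z^\delta$ is irreducible, and the normalization of each of its members consists of discs, one for each branch of~$p_z$;
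\item \textup(Shevchishin~\cite{Sh}, see also \cite[Theorem~2.1]{LLS}\textup) each irreducible component of $H_z^\nu$ contains $H_z^\delta$;
\item \textup(Diaz--Harris~\cite{DH}\textup) the tangent cone of $H_z^\delta$ is supported on the conductor ideal, i.e., on the linear space of the variations $u$ such that $u\,dx$ is holomorphic on the normalization.
\end{enumerate}
\end{theorem}

\subsection{Classes}\label{s.classes}
A \emph{class} is a path component of the space of nodal multisections with a given number of nodes. By \S\ref{s.model}, a class determines an isotopy class of empty nodal curves. A component with $k'$ sheets is homologous to $k'Q$ and thus has degree~$2k'$.

Fix a multisection~$a$ and put $H=\prod H_z$, taking one multiple root from each conjugate pair. For $p\in H$ close to $p(a)=(p_z)$, define a multisection $a(p)$ by replacing $p(a)$ with $p(a)+\chi\cdot(p-p(a))$. Here, $\chi$ is a cut-off function equal to~$1$ on the discs of half the radius; the means are unchanged, and the conjugate change is made at the conjugate points. If $a'$ is close to~$a$, then
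\begin{equation}\label{eq.join}
\text{$a'$ and $a(p(a'))$ are joined by a path along which no singularity changes.}
\end{equation}
Indeed, it suffices to interpolate the roots linearly: over the smaller discs, this merely translates the clusters.

If $a$ is nodal, this construction lets us smooth any invariant set of nodes. The operation follows paths of nodal multisections. Hence, we can speak of one class being a \emph{smoothing} of another, and this relation is transitive.

For arbitrary~$a$, let $[a]$ be the class of $a(p)$, where $p\in\prod H_z^{\delta_z}$ is nodal and close to~$p(a)$. It is well defined by Theorem~\ref{th.local}(1) and~\eqref{eq.join}.

\begin{lemma}\label{lem.limit}
If $a^n\to a$, then $[a^n]$ is a smoothing of $[a]$ for all large~$n$. If also $\delta(a^n)=\delta(a)$, then $[a^n]=[a]$.
\end{lemma}

\begin{proof}
By \eqref{eq.join}, we can replace $a^n$ with $a(p)$. The point $p$ lies in an irreducible component of some $\prod H_z^{\nu_z}$ with $\sum\nu_z=\delta(a^n)$. Let $p'$ be a nodal member of this component which has $\delta(a^n)$ nodes and is very close to~$p$. Then $a(p')\in[a(p)]$, by \eqref{eq.join} applied to~$a(p)$. The nodal members with $\delta(a^n)$ nodes form a connected subset of the component. By Theorem~\ref{th.local}(2), it contains smoothings of nodal members of $\prod H_z^{\delta_z}$.
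\end{proof}

A class is \emph{maximal} if it is not a smoothing of a class with more nodes. Since $\delta$ is bounded by~\eqref{eq.branch}, each class is a smoothing of a maximal one. A \emph{configuration} is a real union of $k$ distinct holomorphic sections of~$L$. The next theorem is proved in \S\ref{s.degeneration}.

\begin{theorem}\label{th.degeneration}
Every class is a smoothing of the class of a configuration.
\end{theorem}

\subsection{Reduction to multisections}

\begin{proposition}\label{prop.reduction}
Every empty nodal curve $C$ is isotopic to $r_\lambda(C_a)$ for some nodal multisection~$a$ and all small $\lambda>0$.
\end{proposition}

\begin{proof}
First, we make $C$ braided by a standard inflation argument. Let $X$ be the symplectic cut of a closed disc bundle containing $C$ in its interior. This is an $S^2$-bundle over~$Q$ with a free anti-symplectic involution~$\sigma$ and an invariant symplectic section $E\cong Q$ of square~$-4$, disjoint from~$C$. Thus, $X\cong S^2\times S^2$ and, since $E$ has positive area, the fiber is the factor of smaller area. Therefore, for each tame almost complex structure~$J$, the $J$-spheres in the fiber class form a smooth fibration, depending smoothly on~$J$, see~\cite{Gromov,McDuff}.

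Choose a path $J_s$, $s\in[0,1]$, of tame $\sigma$-anti-invariant structures such that $E$ is holomorphic for all $J_s$, the fibers of~$\pi$ are $J_0$-holomorphic, and $C$ is $J_1$-holomorphic. (The last requirement can be met because the nodes are positive.) Let $\pi_s\colon X\to E=Q$ be the resulting fibrations. Choose an equivariant isotopy $\phi_s$ of $(X,E)$ with $\phi_0=\mathrm{id}$ and $\pi_s\phi_s=\pi$.

For $\tau\ge0$, the form $\omega_{s,\tau}=\omega+\tau\pi_s^*\omega_Q$ tames~$J_s$, and its cohomology class does not depend on~$s$. Moser's argument in~$s$ gives a smooth family of equivariant diffeomorphisms $\Psi_{s,\tau}$ of $(X,E)$ such that
\[
\Psi_{s,\tau}^*\omega_{s,\tau}=\omega_{0,\tau},\qquad\Psi_{0,\tau}=\Psi_{s,0}=\mathrm{id}.
\]
(To preserve~$E$, add to the primitive an exact form so that the sum vanishes on the symplectic normal bundle of~$E$.) Put $C_s=\phi_s\phi_1^{-1}(C)$. Then $C_1=C$ is symplectic for all $\omega_{1,\tau}$, and each $C_s$ is symplectic for $\omega_{s,\tau_0}$ if $\tau_0$ is large. Let $(s,\tau)$ run along the broken line $(1,0)\to(1,\tau_0)\to(0,\tau_0)$. By~\eqref{eq.scale}, the surfaces
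\[
r_{(1+\tau)^{-1/2}}\Psi_{s,\tau}^{-1}(C_s)
\]
form an isotopy from $C$ to a braided curve.

Now, we modify this curve through braided surfaces, equivariantly, in small balls. It comes from a $J_1$-curve, so it has finitely many vertical tangents. At each of them it is given by
\[
x=A(t^m)+O(|t|^{m+1}),\qquad y=y(t),
\]
where $A\in GL^+_2(\R)$ and $y(t)$ is an orientation preserving local diffeomorphism. Move the nodes off these points. Cut off the remainder near $t=0$; since its differential is $O(|t|^m)$, no critical points appear. Then deform $A$ and $y(t)$, through local diffeomorphisms, to maps identical near the origin. At a node, the branches are graphs $y=f_\pm(x)$, and $f_+-f_-$ is an orientation preserving local diffeomorphism. Make it identical and make $f_++f_-$ constant near the node. Finally, make all other sheets constant near the fibers involved. The resulting surface is of the form~$C_a$.
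\end{proof}

\section{The continuation method}\label{S.analysis}

\subsection{Linear estimates}
Fix $x_0\in Q$ and equip the degree~$2$ bundle $\Lambda=L(-x_0-\sigma x_0)$ with a metric of constant curvature. Consider a $k$-sheeted, possibly disconnected, covering of $Q\smallsetminus Z$, where $|Z|\le4k(k-1)$. Sections of the pull-back of a bundle on~$Q$ are written as tuples $u=(u_i)$, and $\|u\|^2=\int_Q\sum|u_i|^2\omega_Q$. Equations for tuples are understood over the complement of a finite set. Part~(1) of the next lemma is a uniform version of automatic transversality~\cite{Gromov,HLS}.

\begin{lemma}\label{lem.linear}
Let $f$ be a tuple of $\Lambda$-valued $(0,1)$-forms with $\|f\|<\infty$.

\textup{(1)} For each $K$ there are $\eta,N>0$, independent of the covering, with the following property. Let $M$ be a measurable field of $\R$-linear maps from tuples of vectors to tuples of $(0,1)$-forms. Assume that $|M|\le K$ and that $M$ is diagonal outside a subset of~$Q$ of area at most~$\eta$. Then $\dbar u-Mu=f$ has a solution with $\|u\|\le N\|f\|$.

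\textup{(2)} Let $b_1,\dots,b_4\in Q$, and let $\|\cdot\|_b$ be the $L^2$-norm with the weight $\prod_id(x,b_i)^{-2(1-1/k)}$, where $d$ is the chordal distance. Then $\dbar u=f$ has a solution with $\|u\|_b\le N\|f\|_b$, where $N$ depends on $k$ only.
\end{lemma}

\begin{proof}
(1) By duality, it suffices to prove that $\|w\|\le N\|\dbar w+M^*w\|$ for smooth compactly supported tuples $w$ with values in $K_Q\otimes\Lambda^{-1}$, a bundle of degree~$-4$. Otherwise, there are coverings, fields $M_n$ with $\eta_n\to0$, and tuples $w_n$ such that $\|w_n\|=1$ and $\|\dbar w_n+M_n^*w_n\|\to0$.

Integration by parts bounds $\|\nabla w_n\|$. Hence, the functions $|w_n|=(\sum_i|w_{n,i}|^2)^{1/2}$ are bounded in $W^{1,2}(Q)$ and in all $L^q(Q)$, $q<\infty$. In particular, their $L^2$-norms over sets of small area are uniformly small. Passing to a subsequence, we can assume that the sets $Z_n$ converge to a finite set~$Z$ and that, over each compact subset of $Q\smallsetminus Z$, the coverings eventually coincide with a fixed one. By Rellich's theorem, a subsequence of $w_n$ converges to a tuple~$w$ which lies in all $L^q$ and satisfies
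\[
\|w\|=1,\qquad|\dbar w_i|\le K|w_i|\quad\text{on each sheet}.
\]
Pick a component of the limit covering, with $k'$ sheets, on which $w\not\equiv0$. By the similarity principle, the zeros of $w$ on it are isolated. Thus, the product $\Pi=\prod w_i$ over these sheets is a nonzero $L^2$-section of a bundle of degree $-4k'$ on~$Q$, and $|\dbar\Pi|\le kK|\Pi|$ off~$Z$. Since $Q$ is rational, $\dbar\Pi/\Pi=\dbar\varphi$ for a continuous function~$\varphi$ on~$Q$. The section $e^{-\varphi}\Pi$ is holomorphic off~$Z$ and square integrable, hence holomorphic on~$Q$. This is a contradiction.

(2) Regard $u\,dx$ as a $(1,0)$-form with values in $\Lambda\otimes K_Q^{-1}$. Away from the points~$b_i$, the weighted metric on this bundle has constant curvature, of total mass $4-4(1-1/k)=4/k>0$. The statement is H\"ormander's estimate for forms of type $(1,1)$, see~\cite{Demailly}, on the open Riemann surface lying over $Q\smallsetminus(Z\cup\{b_i\})$.
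\end{proof}

\begin{remark}\label{rem.poles}
Let $u$ be holomorphic over a punctured disc. If $\|u\|<\infty$, then $u\,dx$ extends holomorphically to the branched covering. If the center is one of the $b_i$ and $\|u\|_b<\infty$, then $u$ itself extends, since $|x|^{-2/m}|x|^{-2(1-1/k)}$ is not integrable for $m\le k$.
\end{remark}

We also need the one-dimensional case of the Ohsawa--Takegoshi theorem.

\begin{theorem}[see \cite{OT}]\label{th.OT}
Let $x$ be a holomorphic function with simple zeros $z_i$ on an open Riemann surface, $|x|<1$. For any numbers $c_i$, there is a holomorphic form $\nu$ such that $(\nu/dx)(z_i)=c_i$ and $\int|\nu|^2\le N_0\sum|c_i|^2$, where $N_0$ is an absolute constant.
\end{theorem}

\subsection{The equations}\label{s.equations}
The following averaging map will keep our solutions holomorphic, up to translation, near their multiple roots.

\begin{lemma}\label{lem.theta}
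There are constants $c,c'>0$ and a smooth map $\theta\colon\C^k\to\C^k$ with bounded differential, commuting with permutations and with the isometries of~$\C$, such that:
\begin{enumerate}
\item $\theta_i(y)=\theta_j(y)$ if $|y_i-y_j|<c$;
\item $\theta(y)=y$ if $|y_i-y_j|>c'$ for all $i\ne j$;
\item near each point $y^*$, the map $\theta$ is a smooth function of the coefficients of the polynomials $\prod_{y^*_i=\zeta}(Y-y_i)$, $\zeta\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,k\}$, put $P_I=\prod_{i\in I}(Y-y_i)$. Let $m_I$ be the mean of the roots of~$P_I$, and let $v_I$ be the sum of the squared moduli of the coefficients of $P_I(Y+m_I)$. Fix smooth functions $\beta,\gamma\ge0$ on~$\R$ such that $\beta$ has compact support, $\beta(v_I)=1$ whenever the roots of~$P_I$ have diameter at most~$k$, $\gamma=0$ near~$0$, and $\gamma=1$ on $[1,\infty)$. For a partition $\mathcal I$ of $\{1,\dots,k\}$, put
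\[
\chi_{\mathcal I}=\prod_{I\in\mathcal I}\beta(v_I)\prod_{I\ne I'}\gamma\bigl(|\operatorname{Res}(P_I,P_{I'})|^2\bigr).
\]
On the support of $\chi_{\mathcal I}$, the diameters of the blocks are bounded above and their mutual distances are bounded below. The gradient of $\chi_{\mathcal I}$ is bounded. One has $\chi_{\mathcal I}(y)=1$ for the partition into the components of the graph $|y_i-y_j|\le1$; hence, $\sum\chi_{\mathcal I}\ge1$. Let $\mathrm{pr}_{\mathcal I}$ replace each $y_i$ with the mean of its block. Then $\mathrm{pr}_{\mathcal I}-\mathrm{id}$ is bounded on the support of $\chi_{\mathcal I}$, and $\theta=\sum\chi_{\mathcal I}\mathrm{pr}_{\mathcal I}/\sum\chi_{\mathcal I}$ has all the properties stated.
\end{proof}

Fix a multisection $a^0$ with simple roots over~$x_0$ and a small closed disc $U$ about~$x_0$. Fix also a smooth equivariant compactly supported section $\psi(x,y)$ of $\pi^*(L\otimes\bar K_Q)$ on~$L$, vanishing over~$U$. For $t\in[0,1]$ and $\eps>0$, consider the system
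\begin{equation}\label{eq.main}
\dbar y_i=t\psi_i,\qquad\psi_i:=\psi\bigl(x,\eps\theta_i(y/\eps)\bigr),
\end{equation}
where $\theta$ is applied in any unitary frame. More precisely, we mean the equation $\dbar P=-t\sum_i\psi_i\prod_{j\ne i}(Y-y_j)$. By Lemma~\ref{lem.theta}(1) and~(3), its right hand side is a smooth function of $(x,a)$. A \emph{solution} is always assumed real and such that $a(x_0)=a^0(x_0)$. We measure solutions by
\[
\rho(a)=\max_j\|a_j\|_{L^2}^{1/j}.
\]
In terms of~\eqref{eq.variation}, the linearization of~\eqref{eq.main} is $\dbar u-tMu$, where $M$ is the differential of $(\psi_i)$ in~$y$. One has $|M|\le K$ with $K$ independent of~$\eps$. The field $M$ is diagonal outside the set $\Sigma\subset Q$ over which some two roots are at distance at most~$c'\eps$.

\begin{lemma}\label{lem.solutions}
All solutions are multisections. Furthermore:
\begin{enumerate}
\item $\sup|y_i|\le N_1(\rho(a)+1)$, with $N_1$ independent of $t$ and~$\eps$;
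\item for fixed $\eps$ and~$R$, the set of pairs $(t,a)$ with $\rho(a)\le R$ is sequentially compact in the sense of \S\ref{s.multi};
\item for fixed $R$, the area of $\Sigma$ tends to $0$ as $\eps\to0$, uniformly in $t$ and in the solutions with $\rho(a)\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta$ commutes with permutations, $|\psi_i-\psi_j|\le2K|y_i-y_j|$. It follows that $|\dbar\Delta|\le2k^2K|\Delta|$. Hence, $\Delta=e^\varphi\Delta_0$, where $\Delta_0$ is holomorphic and $\sup|\varphi|$ is bounded in terms of $k$ and~$K$. As $\Delta(x_0)\ne0$ is fixed, $|\Delta_0(x_0)|$ is bounded below; in particular, $Z$ is finite. The polynomial $p_z$ is holomorphic wherever its cluster has diameter less than $c\eps$, since all $\psi_i$ in the cluster are then equal.

Let $m=\sup|y_i|$. Then $|\dbar a_j|\le\mathrm{const}\cdot m^{j-1}$, and the elliptic estimate gives $\sup|a_j|\le\mathrm{const}\cdot(\rho^j+m^{j-1})$. Together with $m\le2\max_j\sup|a_j|^{1/j}$, this implies~(1). Statement~(2) follows by elliptic regularity. On~$\Sigma$ one has $|\Delta_0|\le\mathrm{const}(R)\,\eps^2$. Since $\Delta_0$ is a polynomial of fixed degree whose norm is bounded below, we obtain~(3).
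\end{proof}

\subsection{Two continuation problems}\label{s.problems}
Fix a maximal class~$\alpha$ and a multisection $a^0$ with $[a^0]=\alpha$. We define sets $\cX_s$, $s\in[0,1]$, in two cases.

\smallskip\noindent\emph{Case \textup{A}.}
Here, $a^0$ is holomorphic over a neighborhood of $Z\cup U$. Choose $\psi$ vanishing over a smaller neighborhood and such that $\dbar y_i=\psi(x,y_i)$ for the roots of~$a^0$. For small~$\eps$, the multisection $a^0$ solves~\eqref{eq.main} with $t=1$. We let $\cX_s$ be the set of solutions $a$ for $t=1-s$ such that $[a]=\alpha$.

\smallskip\noindent\emph{Case \textup{B}.}
Here, $a^0$ is holomorphic and $\psi=0$. We are given integers $k',n,j$, a point $x_1\in Q$, and a smooth path $b(s)$ in~$Q$ with $b(s)\ne x_1,\sigma x_1$ for $s<1$. The four points $x_1$, $\sigma x_1$, $b(s)$, $\sigma b(s)$ are called \emph{special}; we assume that they stay outside~$U$. We let $\cX_s$ be the set of solutions $a$ such that $[a]=\alpha$ and $C_a$ contains a $k'$-sheeted complex curve $C'$ whose branch divisor satisfies
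\begin{equation}\label{eq.constraint}
\deg B(C')=n,\qquad B(C')\ge jx_1+b(s).
\end{equation}
The curve $C'$ need not be real or irreducible. We assume that $a^0\in\cX_0$.

\begin{proposition}\label{prop.continuation}
In both cases, $\cX_1\ne\varnothing$ if $\eps$ is sufficiently small.
\end{proposition}

The proof occupies the rest of this section. A constant $R\ge\rho(a^0)$, independent of~$\eps$, is chosen in the proof of Lemma~\ref{lem.bound}. After that, $\eps$ is chosen so small that Lemma~\ref{lem.linear}(1) applies to all solutions with $\rho\le2R$, see Lemma~\ref{lem.solutions}(3). In Case~B we use Lemma~\ref{lem.linear}(2) instead, taking for $b_i$ the special points. Solutions of linear equations are made real by averaging.

\begin{lemma}\label{lem.closed}
The set of pairs $(s,a)$ with $a\in\cX_s$ and $\rho(a)\le2R$ is compact.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.solutions}(2), each sequence has a subsequence converging to a solution~$a$. By Lemma~\ref{lem.limit}, $\alpha$ is a smoothing of~$[a]$. Since $\alpha$ is maximal, $[a]=\alpha$.

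In Case~B, we can assume that the curves $C'$ and the residual curves $C''$ converge too. One has $\delta(a)=\delta(C')+\delta(C'')+C'\cdot C''$, and $\delta$ is upper semicontinuous, also locally. Hence, the divisors $\sum\delta_z\,\pi(z)$ of the curves $C'$ converge to that of their limit. By~\eqref{eq.branch}, so do the branch divisors, and \eqref{eq.constraint} passes to the limit.
\end{proof}

\begin{lemma}\label{lem.open}
Let $s<1$, $a\in\cX_s$, and $\rho(a)\le2R$.
\begin{enumerate}
\item For small $h>0$, the set $\cX_{s+h}$ has an element that tends to $a$ as $h\to0$.
\item Let $u$ be a real $L^2$-solution of $\dbar u=tMu$ vanishing over~$x_0$. In Case~\textup{B}, assume that $u$ is holomorphic on the normalization over the special points. Let $\dot a$ be given by~\eqref{eq.variation}. Then $\cX_s$ contains elements $a+h\dot a+o(h)$, $h\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
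Let $D$ be the linearization of our equation in the variables~$a_j$. It is a Fredholm operator from the real $W^{1,4}$-sections vanishing at~$x_0$ to the real $L^4$-forms. If a tuple $u$ is in~$L^2$, so is the corresponding~$\dot a$. Isolated points are removable for $L^2$-solutions of a Cauchy--Riemann equation. Hence, if $D\dot a$ agrees with a smooth form off a finite set, then $\dot a$ is smooth and the equality holds everywhere. In particular, $\dot a\in\operatorname{Ker}D$ in~(2). By Lemma~\ref{lem.linear}, the image of~$D$ contains all real smooth forms supported off $Z\cup\{x_0,\sigma x_0\}$; being closed, it is the whole space. Thus, the pairs (parameter, solution) close to $(s,a)$ form a finite dimensional manifold~$\cS$, on which the parameter is a submersion with vertical tangent space $\operatorname{Ker}D$.

Consider the smooth map $p\colon\cS\to H$, $a'\mapsto(p_z(a'))$. In Case~B, we choose the representatives $z$ of conjugate pairs over $x_1$ and $b(s)$ rather than their conjugates. For $z$ over $b(s)$, we compose $p_z(a')$ with the translation of the local coordinate~$x$ that follows the path~$b$. Define $W_z\subset H_z$ and a linear space $T_z$ as follows.
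\begin{itemize}
\item If $\pi(z)$ is not special, then $W_z=H_z^{\delta_z}$, and $T_z$ consists of the variations $u$ with $u\,dx$ holomorphic.
\item If $\pi(z)$ is special, then $W_z$ is obtained by varying the holomorphic function $y$ on the normalization of~$p_z$, with the projection $x$ fixed. The space $T_z$ consists of the holomorphic variations~$u$. It has finite codimension, and $W_z$ is a submanifold with tangent space~$T_z$.
\end{itemize}
Put $W=\prod W_z$ and $T=\prod T_z$. A point $(s',a')\in\cS$ close to $(s,a)$ and mapped to~$W$ has $\delta(a')=\delta(a)$, so that $[a']=\alpha$. In Case~B, the normalization of $C_{a'}$ is glued from the same pieces as that of~$C_a$ and has the same ramification over the special points. Thus, $a'\in\cX_{s'}$ in both cases.

We assert that
\begin{equation}\label{eq.transverse}
\text{$dp(\operatorname{Ker}D)+T$ is the whole tangent space of $H$.}
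\end{equation}
Given variations of the~$p_z$, choose a smooth real $\dot a$ which induces them near~$Z$, does not change the means and the simple roots near~$Z$, and vanishes near $x_0$ and the special points not in~$Z$. Let $u$ be the corresponding tuple and $f=\dbar u-tMu$. By Lemma~\ref{lem.theta}(1) and~(3), the tuple $f$ is bounded and, near each multiple root, is the same on all sheets of the cluster. In Case~B, it vanishes near the special points. Let $u'$ be the solution of $\dbar u'-tMu'=f$ given by Lemma~\ref{lem.linear}. Then $u-u'$ defines an element of $\operatorname{Ker}D$. The variation of $p_z$ induced by $u'$ is $u'$ minus its mean over the cluster. It is holomorphic over a punctured disc, and it lies in~$T_z$ by Remark~\ref{rem.poles}. This proves~\eqref{eq.transverse}.

Now, let $\xi$ be a tangent vector of $\cS$ with $dp(\xi)\in T$. For~(1), we use \eqref{eq.transverse} to choose $\xi$ with $ds(\xi)=1$. For~(2), we take $\xi=\dot a$, using Remark~\ref{rem.poles} again. Choose coordinates on~$\cS$, centered at $(s,a)$, one of which is the parameter. By Theorem~\ref{th.local}, after composing with a submersion we can assume that $H$ is a finite dimensional vector space and $W$ is a pure dimensional analytic germ at~$0$ with the tangent cone supported on~$T$. Pick a complex complement $T'$ of~$T$ and a real subspace $V\subset\operatorname{Ker}D$ such that the $T'$-component $\ell\colon V\to T'$ of $dp$ is an isomorphism. On a ball $\{|v|\le r\}\subset V$, the maps
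\[
F_h(v)=h^{-1}p\bigl(h(\xi+v)\bigr)
\]
converge to $dp(\xi+v)$ as $h\to0$. For small~$h$, the linear homotopy from $F_h$ to~$\ell$ keeps the boundary sphere in a fixed compact set disjoint from~$T$, hence from $h^{-1}W$. The disc $\ell$ is an open piece of the complex space~$T'$ and meets $h^{-1}W$ at~$0$; therefore, their intersection index is not zero. It follows that $F_h$ meets $h^{-1}W$ as well. Since $r>0$ is arbitrary, both statements are proved.
\end{proof}

The next lemma is the key point of the paper. We compare a minimizer with an $L^2$-extension of its own values, cf.\ the extremal argument in~\cite{BP}.

\begin{lemma}\label{lem.bound}
The constants $R$ and $\eps$ can be chosen so that, for each $s<1$, if $\cX_s$ has an element with $\rho\le2R$, then it has one with $\rho\le R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.closed}, $\rho$ attains its minimum on $\cX_s$ at some~$a$. Let $y=(y_i)$ be the tuple of its roots. We construct a real tuple $v$ such that
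\begin{equation}\label{eq.v}
\dbar v-tMv=\dbar y-tMy,\qquad v=y\ \text{over $x_0$},\qquad\|v\|\le N_2,
\end{equation}
where $N_2$ does not depend on $a$, $s$, $R$, or~$\eps$.

The right hand side $f$ of the equation vanishes over~$U$. Outside~$\Sigma$, one has
\[
f_i=t\bigl(\psi(x,y_i)-d_y\psi(x,y_i)\,y_i\bigr),
\]
which is bounded in terms of~$\psi$, as $\psi$ has compact support. On~$\Sigma$, the tuple $f$ is bounded in terms of $\psi$ and~$R$. By Lemma~\ref{lem.solutions}(3), we can choose $\eps$, depending on~$R$, so that $\Sigma$ contributes at most~$1$ to $\|f\|$.

Theorem~\ref{th.OT}, applied to the normalization over~$U$, gives a tuple $v'$ such that $v'dx$ is holomorphic and $v'=y$ over~$x_0$. Since the roots over~$x_0$ are fixed, $\|v'\|$ is bounded by a constant. Let $v''$ be the sum of $\chi v'$ and its conjugate, where $\chi$ is a fixed cut-off function supported in~$U$ and equal to $1$ near~$x_0$. The tuple $f-\dbar v''$ has bounded norm and vanishes on fixed neighborhoods of $x_0$ and $\sigma x_0$. In Case~B, its support is at a positive distance from all special points. Hence, Lemma~\ref{lem.linear} gives a $\Lambda$-valued solution $v'''$ of $\dbar v'''-tMv'''=f-\dbar v''$ with bounded norm. The tuple $v=v''+v'''$ satisfies~\eqref{eq.v}.

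Now, $u=v-y$ is as in Lemma~\ref{lem.open}(2); in Case~B, we use Remark~\ref{rem.poles} and the fact that $y$ is holomorphic on the normalization. The variation $-y$ of the roots changes $a_j$ by $-ja_j$. Hence, by Lemma~\ref{lem.solutions}(1),
\[
\|a_j+h\dot a_j\|\le(1-jh)\rho^j+hN_3(\rho+1)^{j-1},\qquad\rho=\rho(a),
\]
for small $h>0$, where $N_3$ depends on $k$, $N_1$, $N_2$ only. Choose $R\ge\rho(a^0)$ so that $r^j>N_3(r+1)^{j-1}$ for all $r\ge R$ and $j\le k$. If $\rho(a)>R$, then Lemma~\ref{lem.open}(2) gives an element of $\cX_s$ with a smaller value of~$\rho$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.continuation}]
Consider the set of $s\in[0,1]$ such that $\cX_s$ has an element with $\rho\le R$. It contains~$0$ and is closed by Lemma~\ref{lem.closed}. By Lemmas~\ref{lem.open}(1) and~\ref{lem.bound}, its maximum cannot be less than~$1$.
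\end{proof}

\section{Isotopy classification}\label{S.classification}

\subsection{Configurations}\label{s.config}
The involution $\sigma$ permutes the sections $y_1,\dots,y_k$ of a configuration; let $\iota$ be the induced involution of the set of \emph{vertices} $\{1,\dots,k\}$. The collections of sections with a given~$\iota$ form a real vector space. Since $\deg L=4$, the $1$-jets of all $k$ sections at one point of~$Q$ can be prescribed arbitrarily. Hence, tangencies and triple points occur in real codimension~$2$, and the nodal configurations with a given~$\iota$ form a connected dense set.

The nodes of a nodal configuration can be smoothed independently, in conjugate pairs, within holomorphic multisections. Indeed, the variation $c_{ij}P/(Y-y_i)(Y-y_j)$, $c_{ij}\in H^0(L^2)$, takes arbitrary values at the four points of $y_i\cap y_j$ and vanishes at all other nodes.

\subsection{Proof of Theorem~\ref{th.degeneration}}\label{s.degeneration}
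We can assume that the class $\alpha$ is maximal. There are three steps:
\begin{enumerate}
\item $\alpha=[a]$ for a holomorphic multisection~$a$;
\item all components of $C_a$ are rational;
\item the class of any such curve is a smoothing of the class of a configuration.
\end{enumerate}

\subsubsection*{Step \textup{(1)}}
Pick a nodal representative of~$\alpha$ and a point $x_0\notin Z$. By a small homotopy, make the means of the clusters and the simple roots holomorphic near $Z\cup\{x_0,\sigma x_0\}$. Then apply Case~A of Proposition~\ref{prop.continuation}.

\subsubsection*{Step \textup{(2)}}
Assume that $C_a$ has a component of genus $g>0$, with $k'$ sheets. Its branch divisor has degree $n=2g-2+2k'>2(k'-1)$. Fix $x_1\in Q$. Consider all holomorphic $a^0$ with $[a^0]=\alpha$ and all $k'$-sheeted curves $C'\subset C_{a^0}$ with $\deg B(C')=n$. Choose them so that the multiplicity $j$ of $x_1$ in $B(C')$ is maximal.

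No point has multiplicity greater than $k'-1$ in $B(C')$. Hence, $B(C')$ contains a point $b(0)\ne x_1,\sigma x_1$. Join it to $b(1)=x_1$ by a path as in \S\ref{s.problems}, and choose a disc $U$ away from $Z$, this path, and its conjugate. Case~B of Proposition~\ref{prop.continuation} gives a curve with $B(C')\ge(j+1)x_1$, contrary to the choice of~$j$.

\subsubsection*{Step \textup{(3)}}
A rational component with $k'$ sheets is given by a map $x\colon\mathbb P^1\to Q$ of degree~$k'$ and a section $y$ of $x^*L$. For a pair of conjugate components, $x$ and $y$ are arbitrary. For a real component, the source has no real points and can be identified with~$Q$. In coordinates such that $\sigma(t_0:t_1)=(-\bar t_1:\bar t_0)$, equivariant maps exist only if $k'$ is odd, and they have the form
\[
x=\bigl(A(t_0,t_1):-\overline{A(-\bar t_1,\bar t_0)}\bigr),
\]
where $A$ is a form of degree $k'$ without pairs of conjugate roots. The excluded forms have real codimension~$2$, and $y$ ranges over a real vector space.

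Thus, if the numbers of sheets of the real components and of the conjugate pairs are fixed, the space of all data is connected. Since $\deg x^*L=4k'$, the $k$ roots over a generic point of~$Q$ can be prescribed arbitrarily. Hence, the data giving non-reduced curves have codimension at least~$2$. On the connected complement, $\delta$ is constant by~\eqref{eq.branch}, and so is the class, by Lemma~\ref{lem.limit}.

It remains to exhibit one such curve that is a smoothing of a configuration. For each component, take $k'$ sections and join one of them to each of the others by smoothing one node, see \S\ref{s.config}. For a real component, the central section is to be real and the others are to form conjugate pairs.
\qed

\subsection{Proof of Theorem~\ref{th.main} and Addendum~\ref{add.ambient}}\label{s.proof}
The type is obviously an isotopy invariant. By Proposition~\ref{prop.reduction} and Theorem~\ref{th.degeneration}, for the converse it suffices to show that the class of a smoothing of a nodal configuration is determined by its type.

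By an \emph{edge} we mean a conjugate pair of nodes of the configuration. An edge meeting $y_i\cap y_j$ \emph{joins} $i$ to~$j$, and also $\iota i$ to $\iota j$. Two vertices are joined by two edges if they form an $\iota$-invariant pair, and by four edges otherwise. A smoothing is given by a set $G$ of \emph{marked} edges. Regarding each smoothed node as an arc, we obtain a graph on the set of vertices. Its components correspond to those of the smoothing, and their first Betti numbers are the genera.

\begin{lemma}\label{lem.moves}
The class of the smoothing does not change if $G$ is transformed by
\begin{enumerate}
\item the transposition of two edges joining the same two vertices, or
\item the transposition of $e'$ and $e''$, where $e\in G$, $e'$, $e''$ are distinct edges joining $i$ to~$j$, $j$ to~$l$, and $i$ to~$l$, respectively.
\end{enumerate}
Furthermore,
\begin{enumerate}\setcounter{enumi}{2}
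\item if a marked edge joins two real sections, then the class is also a smoothing of the class of a configuration with fewer real sections.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two moves are classical. By \S\ref{s.config}, the configuration can be moved close to one in which $y_i$ and $y_j$ form a tacnode, or to one in which $y_i$, $y_j$, $y_l$ form an ordinary triple point. The discriminant in the miniversal deformation of an isolated singularity is irreducible. Hence, if all nodes but one are smoothed near this point, it does not matter which one is kept. By \S\ref{s.classes}, this local change does not affect the nodes elsewhere, except the conjugate ones.

The tacnode gives one transposition as in~(1) for each pair $i,j$. The difference $y_i-y_j$ is an arbitrary section of~$L$ or, for an invariant pair, an arbitrary real one up to a constant factor. Hence, the monodromy of nodal configurations induces all permutations of the edges joining $i$ to~$j$. Conjugating by the monodromy, we obtain all transpositions in~(1). In view of~(1), we can assume in~(2) that $e$, $e'$, $e''$ arise from the triple point.

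For (3), write the two sections as $m\pm AA'$, where $A$, $A'$ are real sections of $\mathcal O_{\CP}(1)|_Q$ and the marked edge lies over $A'=0$. Smoothing this edge only, we replace them with the curve $(Y-m)^2=A^2F$, where $F$ is a real section of~$L$ with simple zeros, close to $A'^2$. Real sections with multiple zeros have codimension~$2$. Hence, $F$ can be moved, through sections with simple zeros, arbitrarily close to $-A'^2$. The multisection stays reduced and $\delta$ stays constant. By Lemma~\ref{lem.limit}, its class is a smoothing of that of the configuration containing the conjugate sections $m\pm\sqrt{-1}AA'$ instead of the two real ones. The same holds for any further smoothing.
\end{proof}

Represent a given class by a marked nodal configuration with the fewest real sections. We bring each component of the graph, together with its conjugate, to a normal form. The moves used preserve the components.

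\subsubsection*{Step \textup{(1)}: choosing a center}
If the component is not invariant, let $v$ be any of its vertices. If it has an $\iota$-fixed vertex, let $v$ be one. In the remaining case, take a shortest path $v=v_0,v_1,\dots,v_m=\iota v$ between two conjugate vertices of the component. By minimality, its arcs belong to distinct edges. If $m>1$, move~(2) replaces the edge $v_1v_2$ with an edge $v_0v_2$ and shortens the path. Thus, we can assume that a marked edge joins $v$ to~$\iota v$.

\subsubsection*{Step \textup{(2)}: a standard spanning set}
Assume that a vertex $l$ is at distance two from $\{v,\iota v\}$, say, $v,j,l$ is a path. Move~(2) replaces the edge $jl$ with an edge~$vl$. Repeating this, we make all other vertices adjacent to $v$ or~$\iota v$. By Lemma~\ref{lem.moves}(3), no vertex other than $v$ is fixed. Hence, an invariant component has one fixed vertex if its number $k'$ of vertices is odd, and none if $k'$ is even.

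Now, $G$ contains a connected spanning set $G_0$ of the component, consisting of one edge from $v$ to each other $\iota$-orbit and, for an invariant component with $k'$ even, one edge from $v$ to~$\iota v$. Up to renumbering and move~(1), the involution $\iota$ and the sets $G_0$ are determined by the type.

\subsubsection*{Step \textup{(3)}: the remaining edges}
Any two vertices are joined by an edge not in~$G_0$. Any pair of vertices of the component can be taken to any other pair by repeatedly replacing one vertex with a $G_0$-adjacent one. Therefore, moves~(1) and~(2), with $e\in G_0$, generate all permutations of the edges that join vertices of the component and are not in~$G_0$. The number of marked edges among them is determined by the genus. This proves that the class is determined by the type.

\subsubsection*{Step \textup{(4)}: realization}
A real component with $k'$ sheets and $e$ marked edges has genus $2e-k'+1$, and $e$ takes all values from $\lfloor k'/2\rfloor$ to $k'(k'-1)$. For a conjugate pair, the genus is $e-k'+1$, and $e$ takes all values from $k'-1$ to $2k'(k'-1)$. These are exactly the entries listed in Theorem~\ref{th.main}.

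To realize a type by a plane algebraic curve, take $k$ generic conics close to~$Q$ and permuted by $\sigma$ according to~$\iota$. They have no real points, and any two of them meet at four nodes. By Brusotti's theorem~\cite{Brusotti}, any invariant set of nodes of a real nodal plane curve can be smoothed by a small real perturbation preserving the other nodes. Smoothing the set given by~$G$, we obtain an empty nodal algebraic curve of the required type. This completes the proof of Theorem~\ref{th.main}.

\smallskip
Finally, an isotopy of empty nodal curves descends to a family of self-transverse immersions into the manifold $(\CP\smallsetminus\RP)/\sigma$. Such a family extends to a compactly supported ambient isotopy, whose lift is as in Addendum~\ref{add.ambient}.
\qed

\end{document}
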